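\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Conf}{\mathrm{Conf}}
\DeclareMathOperator{\ord}{ord}

\title{Hyperbolicity of coarse Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Picard's theorem shows that a moduli space of covers of the projective line, taken up to $\PGL_2$ and with ordered branch points, contains no entire curves. This can fail when the ordering is forgotten, because an integral point of a coarse moduli space need only have potentially good reduction. We prove the logarithmic Green--Griffiths--Lang conjecture and the geometric Lang--Vojta conjecture for the coarse Hurwitz space $H_{g,k}$ of simply branched covers of genus $g$ and degree $k$, for all but finitely many pairs $(g,k)$ with $k\geq 7$. Outside a proper closed subset, all subvarieties are of log general type, the Kobayashi pseudodistance is a distance, and the height of a cover over a function field is bounded explicitly by the genus of the base and the number of places where the reduction is not potentially good. This includes the unirational spaces of rational functions of large degree. The same statements hold for hyperelliptic curves of large genus with a subgroup of prime order $\ell\geq 23$ in their Jacobian.
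\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Shafarevich-type theorems bound the objects of a given kind that have good reduction outside a finite set of places $S$. They concern integral points on a moduli stack. If one asks only that the absolute invariants be $S$-integral, then one is looking at integral points on the coarse moduli space, and these correspond to objects with \textit{potentially} good reduction outside $S$. For elliptic curves the two problems have opposite answers, since the $j$-line is the affine line. In this paper we study the second problem for branched covers of the projective line.

The expected answer is given by the conjectures of Green--Griffiths, Lang and Vojta (see \cite{lang} and \cite{ascherturchet}). For a complex variety of log general type, they predict a proper closed subset which contains all entire curves and all subvarieties that are not of log general type, and outside of which the degree of a curve is bounded linearly in its Euler characteristic.

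Let $H_{g,k}$ be the coarse moduli space of connected simply branched covers $C\to\PP^1$ of genus $g$ and degree $k$ over $\C$, up to isomorphisms of both the source and the target. Such a cover has $n=2g+2k-2$ branch points, and $H_{g,k}$ is an irreducible affine variety that is finite over $M_{0,n}/S_n$. We measure heights with the ample class $\kappa$ of $\Mb_{0,n}$, pulled back to the natural compactification of $H_{g,k}$ (see \S\ref{notation}). Our main result establishes the conjectures for these spaces.

\begin{theorem}[=Corollary \ref{final}(a)]\label{main}
For all but finitely many pairs $(g,k)$ with $g\geq 0$ and $k\geq 7$, the variety $H=H_{g,k}$ has a proper closed subset $Z$ with the following properties.
\begin{enumerate}[(i)]
\item Every irreducible closed subvariety of $H$ of positive dimension that is not contained in $Z$ is of log general type. In particular, $H$ is of log general type.
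\item $H$ is Kobayashi hyperbolic modulo $Z$. In particular, every non-constant holomorphic map $\C\to H$ has image in $Z$.
\item If $B$ is a smooth projective curve, $S\subset B$ is finite and $f:B\setminus S\to H$ is a non-constant morphism whose image is not contained in $Z$, then
\[
\deg f^*\kappa\leq 11n\,\bigl(2g(B)-2+|S|\bigr).
\]
\end{enumerate}
\end{theorem}

A cover defined over $\C(B)$ gives a morphism as in $(iii)$ when its branch locus has potentially good reduction outside $S$. This means that at each place outside $S$ the branch points have distinct reductions after a finite extension and a change of coordinate. The extension may be ramified, and the number of places at which it has to be ramified does not appear in the bound. When $g=0$, the space $H_{0,k}$ parametrises rational functions and is unirational. Szpiro and Tucker \cite{szpirotucker} proved a Shafarevich theorem for rational functions whose critical points and branch points have good reduction, and $(iii)$ is a function field boundedness statement that assumes only potentially good reduction.

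The method applies to any finite cover of the space of branch loci in which few points lie fixed above a symmetric configuration. Write $\mathrm{Hyp}_g(\ell)$ for the coarse moduli space of pairs consisting of a hyperelliptic curve of genus $g$ and a subgroup of order $\ell$ in its Jacobian.

\begin{theorem}[=Corollary \ref{final}(b)]\label{mainhyp}
There is a constant $g_0$ such that, for every $g\geq g_0$ and every prime $\ell\geq 23$, the variety $H=\mathrm{Hyp}_g(\ell)$ has a proper closed subset $Z$ satisfying $(i)$--$(iii)$ of Theorem \ref{main} with $n=2g+2$.
\end{theorem}

Here $Z$ cannot always be taken to be empty (see Example \ref{gm}). We do not treat covers of degree $k\leq 6$ or hyperelliptic curves without extra structure, we have not listed the finitely many pairs omitted from Theorem \ref{main}, and we prove nothing over number fields.

The following example shows where the difficulty lies.

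\begin{example}
The space $M_{0,n}$ is open in a product of copies of $\PP^1\setminus\{0,1,\infty\}$, so it is hyperbolic. Its quotient by $S_n$ is not. Up to scaling, the set of roots of $x^n+ax+b$ depends only on $[a^n:b^{n-1}]\in\PP^1$, and the discriminant vanishes at a single point of this line. We obtain a non-constant map $\mathbb{A}^1\to M_{0,n}/S_n$. At $a=0$ and at $b=0$ the roots acquire a rotational symmetry, and a lift of the map to $M_{0,n}$ is branched at these points.
\end{example}

The hyperbolicity of Hurwitz spaces that are unramified covers of $M_{0,n}$ is observed by Naumann in \cite{naumann}. For coarse spaces, previous work has concentrated on birational geometry. Farkas and Mullane \cite{farkasmullane} study the Kodaira dimension of Hurwitz spaces, and Casalaina-Martin and Zhjeqi \cite{cmz} prove the bigness of natural log canonical classes on a wide range of moduli spaces, including spaces of admissible covers. Curves through a general point of the coarse space $\Mb_g$ are studied in \cite{covering}. We know of no earlier result on the degeneracy of entire curves in the spaces of Theorem \ref{main}.

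The work closest to ours concerns quotients of bounded domains. The idea of multiplying a negatively curved metric by the norm of a section with prescribed vanishing goes back to Nadel \cite{nadel}. It was developed for singular quotients by Cadorel, Rousseau and Taji \cite{crt}, Cadorel \cite{cadorel} and Cadorel, Diverio and Guenancia \cite{cdg}. Our \S\ref{metricsection} adapts their argument to the Weil--Petersson metric. Producing such sections by counting dimensions is familiar from the work of Tai \cite{tai} on Siegel modular forms.

The new ingredient is the count itself. We expand an invariant of branched covers around each family of symmetric covers, and show that its Taylor coefficients are sections of combinations of $\psi$-classes over a smaller moduli space $\Mb_{0,p+2}$. The number of conditions can then be bounded by genus $0$ intersection numbers, uniformly in the order of the symmetry. The number of invariants is governed by the Weil--Petersson volume of $M_{0,n}$. The two quantities differ by an exponential factor in $n$, and the degree of the Hurwitz cover makes up the difference as soon as $\binom k2\geq 21$.

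\subsection{Layout of the paper}

In \S\ref{symmetrysection}, we classify the symmetric configurations and give coordinates around them. In \S\ref{invariantsection}, we construct an invariant that vanishes to high order at all of them, under a numerical hypothesis (see Theorem \ref{existence}).

In \S\ref{countsection}, we check this hypothesis for simply branched covers and for subgroups of hyperelliptic Jacobians. In \S\ref{metricsection}, we deduce hyperbolicity from the existence of the invariant and prove Theorems \ref{main} and \ref{mainhyp}.

\subsection{Notation and terminology}\label{notation}

We work over $\C$ and assume that $n\geq 5$. The main symbols are listed below.

\medskip
\begin{center}
\begin{tabular}{ll}
$N$ & $n-3$, the dimension of $M_{0,n}$;\\
$\Conf_n$ & the space of unordered $n$-element subsets $D\subset\PP^1$;\\
$\psi_\alpha$, $\psi$ & the cotangent line at the $\alpha$-th marked point on $\Mb_{0,n}$, and $\psi=\sum_\alpha\psi_\alpha$;\\
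$\kappa$ & $\psi-\delta$, where $\delta$ is the boundary divisor;\\
$U$, $h$, $Y$, $H$ & a decoration, its degree and its moduli spaces, see Definition \ref{decoration};\\
$(\nu,E)$, $p$, $h_{\nu,E}$ & a symmetry type and the associated numbers, see Definition \ref{type};\\
$\langle j\rangle$ & the least non-negative residue of $j$ modulo $\nu$;\\
$\DD$, $dd^c$ & the unit disc, and the operator $\frac{i}{2\pi}\partial\bar\partial$.
\end{tabular}
\end{center}
\medskip

Line bundles are written additively. A variety $V$ is of \textit{log general type} if $K_{\overline W}+\Delta$ is big, where $\overline W\setminus\Delta\to V$ is a resolution, $\overline W$ is smooth and projective, and $\Delta$ is a simple normal crossings divisor. It is \textit{Kobayashi hyperbolic modulo $Z$} if any two distinct points, not both in $Z$, are at positive Kobayashi distance.

\begin{definition}\label{decoration}
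A \textit{decoration} of degree $h$ is a connected finite \'etale cover $U\to\Conf_n$ of degree $h$ to which the action of $\PGL_2$ is lifted. We call its points $(D,\theta)$ \textit{decorated sets}. Let $Y$ be the space of decorated sets together with an ordering of $D$, modulo $\PGL_2$. It is finite \'etale of degree $h$ over $M_{0,n}$. Let $\overline Y$ be the normalisation of $\Mb_{0,n}$ in $Y$, and put
\[
H=Y/S_n=U/\PGL_2,\qquad \overline H=\overline Y/S_n.
\]
\end{definition}

The variety $H$ is irreducible, and $Y$ and $H$ are affine. The line bundle $\kappa$ represents the first Mumford class of $\Mb_{0,n}$ and is ample (see \cite{arbarellocornalba}). We also write $\kappa$ for its pullback to $\overline Y$, and for the ample $\mathbb{Q}$-line bundle on $\overline H$ to which this descends.

\begin{fact}\label{tautological}
\begin{enumerate}[(i)]
\item \textup{(See \cite{kapranov}.)} The line bundle $\psi_\alpha$ is globally generated by the values at $x_\alpha$ of the forms $d\log\frac{x-x_\beta}{x-x_\gamma}$, where $\beta,\gamma\neq\alpha$. Here a factor $x-\infty$ is to be omitted.
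\item \textup{(See \cite{kmz}, (2.3).)} If $j_1+\dots+j_{d+3}=d$, then $\int_{\Mb_{0,d+3}}\prod_\alpha\psi_\alpha^{j_\alpha}=d!/\prod_\alpha j_\alpha!$.
\item \textup{(See \cite{kmz}, (0.9).)} As $n\to\infty$ we have $\int_{\Mb_{0,n}}\kappa^N\sim A_0\,(2N)!/C_0^N$, where $A_0=1.362\ldots$ and $C_0=2.496918\ldots$.
\end{enumerate}
\end{fact}

\section{Symmetric configurations and twisted arcs}\label{symmetrysection}

In this section we describe the points at which $Y\to H$ is ramified, and the way in which a curve in $H$ lifts to $Y$ near such a point. We fix a decoration $U$.

\begin{definition}[Twisted arc]
A \textit{twisted arc of order $\nu\geq 2$} is a holomorphic germ $\gamma:(\C,0)\to Y$ such that $\gamma(\zeta t)=\sigma\gamma(t)$ for some $\sigma\in S_n$ of order $\nu$, where $\zeta=e^{2\pi i/\nu}$.
\end{definition}

\begin{definition}[Symmetry type]\label{type}
A \textit{symmetry type} is a pair $(\nu,E)$, where $\nu\geq 2$ and $E\subseteq\{0,\infty\}$, such that $p=(n-|E|)/\nu$ is an integer. Identify $M_{0,p+2}$ with the set of tuples $z=(z_1,\dots,z_p)$ of distinct elements of $\C^*$ with $z_1=1$, the other two marked points being $0$ and $\infty$. For small $w=(w_{il})$, where $1\leq i\leq p$ and $1\leq l\leq\nu-1$, put
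\[
D(z,w)=E\cup\Bigl\{\,y\Bigl(1+\sum_{l=1}^{\nu-1}w_{il}\,y^l\Bigr)\;:\;1\leq i\leq p,\ y^\nu=z_i\Bigr\}.
\]
Let $\Sigma$ be the space of pairs $P=(z,\theta)$ such that the decorated set $(D(z,0),\theta)$ is fixed by the group $\mu_\nu$ of rotations of order dividing $\nu$. We write $h_{\nu,E}$ for the degree of $\Sigma\to M_{0,p+2}$.
\end{definition}

The group $\mu_\nu$ acts by deck transformations on the pullback of $U$ to $M_{0,p+2}$. So $\Sigma$ is a union of components of this pullback, and is finite \'etale over $M_{0,p+2}$. For $P=(z,\theta)\in\Sigma$, we write $\Phi(P,w)$ for the decorated set above $D(z,w)$ obtained by deforming $\theta$.

Let $A$ be the set of all indices $(i,l)$, with $(1,\nu-1)$ removed if $0\notin E$ and with $(p,1)$ removed if $\infty\notin E$. From now on the removed coordinates are set to zero, so that $w\in\C^A$. Note that
\begin{equation}\label{dimension}
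|A|=p(\nu-1)-2+|E|=N-(p-1).
\end{equation}

\begin{lemma}\label{arcs}
Let $\gamma$ be a twisted arc of order $\nu$. There exist a symmetry type $(\nu,E)$, a unit $u\in(\mathbb{Z}/\nu)^\times$ and holomorphic germs $P(t)\in\Sigma$ and $w(t)\in\C^A$ such that $\gamma(t)$ is represented by $\Phi(P(t),w(t))$ with a suitable ordering, and
\[
\ord_{t=0}w_{il}(t)\geq\langle ul\rangle\qquad\text{for all }(i,l)\in A.
\]
\end{lemma}

\begin{proof}
The point $\gamma(0)$ is fixed by $\sigma$. So there is a M\"obius transformation that fixes the underlying decorated set and induces $\sigma$ on its points. It has order $\nu$ because $n\geq 3$. After a change of coordinate it generates $\mu_\nu$, and the decorated set is $\Phi(P_0,0)$ for some type $(\nu,E)$ and some $P_0\in\Sigma$. We extend the ordering of $\gamma(0)$ continuously to the nearby sets $\Phi(P,w)$.

We claim that $(P,w)$ are then local coordinates on $Y$. If $z_1$ and all of the $w_{il}$ are allowed to vary, then by Fourier inversion on $\mu_\nu$ they are local coordinates for the positions of the $\nu p$ points outside $E$. The Lie algebra of the subgroup of $\PGL_2$ fixing $E$ pointwise is spanned by $x\partial_x$, by $\partial_x$ if $0\notin E$, and by $x^2\partial_x$ if $\infty\notin E$. At $w=0$ these vector fields act as
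\[
\nu\sum_i z_i\frac{\partial}{\partial z_i},\qquad \sum_i z_i^{-1}\frac{\partial}{\partial w_{i,\nu-1}},\qquad \sum_i\frac{\partial}{\partial w_{i1}}
\]
respectively. Their span is complementary to the slice on which $z_1=1$ and $w\in\C^A$. This is immediate unless $\nu=2$ and $E=\emptyset$, in which case it holds because $z_1^{-1}\neq z_p^{-1}$. As $Y\to M_{0,n}$ is \'etale, the claim follows.

For $\xi\in\mu_\nu$ put $(\xi\cdot w)_{il}=\xi^lw_{il}$. Substituting $\xi^{-1}y$ for $y$ shows that $\xi^{-1}D(z,w)=D(z,\xi\cdot w)$. By continuity from $w=0$ we get $\xi^{-1}\Phi(P,w)=\Phi(P,\xi\cdot w)$. Hence $\sigma$ acts in our coordinates as $(P,w)\mapsto(P,\zeta^u\cdot w)$ for some unit $u$. It follows that $w_{il}(\zeta t)=\zeta^{ul}w_{il}(t)$, which gives the bound on the order.
\end{proof}

The numerical hypothesis that we will work with is the following.

\begin{definition}\label{asymmetric}
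A decoration is \textit{asymmetric} if $21^{\,n-p}\,h_{\nu,E}\leq(1.0005)^n\,h$ for every symmetry type $(\nu,E)$.
\end{definition}

\section{An invariant vanishing along the twisted arcs}\label{invariantsection}

By an \textit{invariant of weight $m$} we mean an element of $V_m=H^0(\overline Y,m\kappa)^{S_n}$. We always take $m$ to be divisible by $10$ and such that $m\kappa$ descends to a line bundle on $\overline H$, and we put
\[
T=\tfrac{11}{10}\,nm.
\]
The aim of this section is to prove the following theorem.

\begin{theorem}\label{existence}
There is an absolute constant $n_0$ with the following property. For every asymmetric decoration with $n\geq n_0$, there exist $m>0$ and a non-zero $s\in V_m$ such that
\begin{equation}\label{vanishing}
\ord_{t=0}\gamma^*s\geq(\nu-1)T
\end{equation}
for every $\nu\geq 2$ and every twisted arc $\gamma$ of order $\nu$.
\end{theorem}

We first write invariants as functions. Since $\kappa$ is a subsheaf of $\psi$, an invariant $s\in V_m$ is a section of $m\psi$. At a decorated set $(D,\theta)$, we trivialise the cotangent line at each finite point of $D$ by $dx$, and the cotangent line at $\infty$ by $d(1/x)$. This turns $s$ into a number $F(D,\theta)$, which is independent of the ordering of $D$. For a symmetry type $(\nu,E)$ we can now expand
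\[
F(\Phi(P,w))=\sum_{a\in\mathbb{N}^A}F_a(P)\,w^a,
\]
where the $F_a$ are holomorphic functions on $\Sigma$ that depend linearly on $s$. We write $|a_i|=\sum_l a_{il}$ and $|a|=\sum_i|a_i|$.

\begin{definition}
An exponent $a\in\mathbb{N}^A$ is \textit{low} if $\sum_{(i,l)\in A}\langle ul\rangle\, a_{il}<(\nu-1)T$ for some $u\in(\mathbb{Z}/\nu)^\times$.
\end{definition}

By Lemma \ref{arcs}, the invariant $s$ satisfies \eqref{vanishing} provided that $F_a=0$ for all types and all low exponents. To count these conditions, we show that each $F_a$ lies in a finite-dimensional space of known size. Let $\overline\Sigma$ be the normalisation of $\Mb_{0,p+2}$ in $\Sigma$, and denote the cotangent lines on $\Mb_{0,p+2}$ by $\psi_1,\dots,\psi_p,\psi_0,\psi_\infty$.

\begin{proposition}\label{coefficients}
After multiplication by a monomial in $z_1,\dots,z_p$ that does not depend on $s$, the function $F_a$ defines a section over $\overline\Sigma$ of the pullback of
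\[
L_a=\sum_{i=1}^p(\nu m+|a_i|)\,\psi_i+(m+p)(\psi_0+\psi_\infty).
\]
\end{proposition}

\begin{proof}
In this proof, implied constants may depend on everything except the point at which a function is evaluated. For a finite point $x\in D$, let $\rho_x$ be its distance to the nearest other finite point of $D$. In our trivialisations, the generating sections of Fact \ref{tautological}$(i)$ have absolute value at most $2/\rho_x$ at a finite point $x$, and at most $2\max_{x\in D\cap\C}|x|$ at $\infty$. Since $\overline Y$ is compact, it follows that
\begin{equation}\label{growth}
|F(D,\theta)|\ll\prod_{x\in D\cap\C}\rho_x^{-m}\cdot
\begin{cases}\max_{x\in D\cap\C}|x|^m&\text{if }\infty\in D,\\ 1&\text{otherwise.}\end{cases}
\end{equation}

Put
\[
r_i=\min\Bigl(1,\ \min_{j\neq i}|1-z_j/z_i|\Bigr),\qquad R=\frac{\max_i|z_i|}{\min_i|z_i|}.
\]
Since $z_1=1$, we have $R^{-1}\leq|z_i|\leq R$. There is a constant $c=c(\nu)>0$ such that $|y-y'|\geq c|y|r_i$ whenever $y^\nu=z_i$ and $y'$ is another finite point of $D(z,0)\cup\{0\}$. This is clear if $y'=0$, if $y'^\nu=z_i$ or if $|y'|\geq 2|y|$. In the remaining case $y'^\nu=z_j$ with $j\neq i$, and $|1-z_j/z_i|\leq 2^\nu|1-y'/y|$.

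Consider the polydisc
\[
|w_{il}|\leq\frac{c}{4\nu}\,r_i\,|z_i|^{-l/\nu}.
\]
On it, a point $y$ with $y^\nu=z_i$ moves by at most $c|y|r_i/4$. So all distances between finite points of $D(z,w)\cup\{0\}$ are at least half of their values at $w=0$. In particular $\Phi(P,w)$ is defined on the whole polydisc, and \eqref{growth} gives
\[
|F(\Phi(P,w))|\ll R^{m|E|/\nu}\prod_i(|z_i|r_i^\nu)^{-m}\leq R^m\prod_i(|z_i|r_i^\nu)^{-m}.
\]
Let $b_i=\frac1\nu\sum_l l\,a_{il}$. Cauchy's inequalities yield
\[
|F_a(P)|\ll R^m\prod_i r_i^{-\nu m-|a_i|}\,|z_i|^{b_i-m},
\]
and therefore
\begin{equation}\label{coefficientgrowth}
\Bigl|F_a(P)\prod_i z_i^{\,m-\lfloor b_i\rfloor}\Bigr|\ll R^{m+p}\prod_i r_i^{-\nu m-|a_i|}.
\end{equation}

Over $M_{0,p+2}$, trivialise $\psi_i$ by $dz/z$, $\psi_0$ by $dz$ and $\psi_\infty$ by $d(1/z)$. By Fact \ref{tautological}$(i)$, the functions $1$ and $z_i/(z_i-z_j)$ are global sections of $\psi_i$, the functions $1/z_j$ are global sections of $\psi_0$, and the functions $z_j$ are global sections of $\psi_\infty$. So the right-hand side of \eqref{coefficientgrowth} is the maximum of the absolute values of finitely many global sections of $L_a$. Thus the function on the left is a holomorphic section of $L_a$ over $\Sigma$ that is locally bounded on $\overline\Sigma$. It extends because $\overline\Sigma$ is normal.
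\end{proof}

\begin{lemma}\label{sections}
Let $d=p-1$. Uniformly for low exponents $a$, as $m\to\infty$,
\[
h^0(\overline\Sigma,L_a)\leq\Bigl(44\,h_{\nu,E}\;d!\;\bigl(2.11\,\nu\,(1+1.1(\nu-1))\bigr)^d+o(1)\Bigr)m^d.
\]
\end{lemma}

\begin{proof}
The case $d=0$ is trivial, so let $d\geq 1$. Let $\mathcal F$ be the direct image of $\mathcal O_{\overline\Sigma}$ on $\Mb_{0,p+2}$, which is torsion-free of rank $h_{\nu,E}$. The line bundles $L_a$ are nef. By Fujita's vanishing theorem (\cite{lazarsfeld} Theorem 1.4.35), there is an effective ample divisor $Q$ such that $\mathcal F(Q+L)$ has no higher cohomology for any nef $L$. The coefficients of $L_a$ are $O(m)$, so by Riemann--Roch
\[
h^0(\overline\Sigma,L_a)\leq\chi(\mathcal F(Q+L_a))=h_{\nu,E}\,\frac{L_a^d}{d!}+O(m^{d-1}).
\]
The function $L\mapsto(L^d)^{1/d}$ is concave on the nef cone (\cite{lazarsfeld} Corollary 1.6.3). Averaging $L_a$ over $S_{p+2}$, we obtain $L_a^d\leq\beta^d\psi^d$, where $\beta$ is the mean of the $p+2$ coefficients of $L_a$. We have $|a|\leq(\nu-1)T$ and $n+2\leq\nu(p+2)$, so
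\[
\beta\leq\frac{(n+2)m+1.1(\nu-1)nm+2p}{p+2}\leq\nu\,(1+1.1(\nu-1))\,m+2.
\]
By Fact \ref{tautological}$(ii)$, the number $\psi^d/d!^2$ is the coefficient of $x^d$ in $\bigl(\sum_{j\geq 0}x^j/j!^2\bigr)^{d+3}$. At $x=5/3$ the inner sum is less than $3.51$. Hence
\[
\psi^d\leq d!^2\,(3.51)^{d+3}(3/5)^d\leq 44\cdot d!^2\,(2.11)^d,
\]
and the lemma follows.
\end{proof}

\begin{proposition}\label{conditions}
Fix a symmetry type $(\nu,E)$. As $m\to\infty$, the subspace of $V_m$ on which $F_a=0$ for all low $a$ has codimension at most
\[
\bigl(330\,n^4\,(1.6)^n\,21^{\,n-p}\,h_{\nu,E}+o(1)\bigr)\,m^N.
\]
\end{proposition}

\begin{proof}
We begin by counting the low exponents. Put $X=1.1(\nu-1)n$ and $M=p(\nu-1)$. For a fixed unit $u$, the number of $a$ with $\sum\langle ul\rangle a_{il}<Xm$ is asymptotic to
\[
\frac{(Xm)^{|A|}}{|A|!\,\prod_{(i,l)\in A}\langle ul\rangle}.
\]
At most two indices were removed to form $A$, so the product in the denominator is at least $(\nu-1)!^p/n^2$. Since $|A|\leq M\leq X$, $n\leq\nu p+2$ and $1.1e<3$, we have
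\[
\frac{X^{|A|}}{|A|!}\leq\frac{X^M}{M!}\leq\Bigl(\frac{1.1\,e\,n}{p}\Bigr)^M\leq(3\nu)^M\Bigl(1+\frac2{\nu p}\Bigr)^M\leq e^2(3\nu)^M.
\]
There are fewer than $n$ choices of $u$. So the number of low exponents is at most
\begin{equation}\label{low}
\Bigl(e^2n^3\Bigl(\frac{(3\nu)^{\nu-1}}{(\nu-1)!}\Bigr)^p+o(1)\Bigr)m^{|A|}.
\end{equation}

Next, let $\Gamma$ be the group of permutations of the indices $i$ with $1<i<p$, so that $(p-1)!/|\Gamma|\leq n$. It acts on $\Sigma$, on $\C^A$ and on the set of low exponents, and it leaves $\Phi$ unchanged. So it suffices to impose $F_a=0$ for one exponent in each $\Gamma$-orbit. The exponents with a non-trivial stabiliser lie on finitely many hyperplanes, and only $O(m^{|A|-1})$ of them are low. Thus the number of orbits is at most \eqref{low} divided by $|\Gamma|$.

By Proposition \ref{coefficients}, each orbit imposes at most $h^0(\overline\Sigma,L_a)$ conditions. Using Lemma \ref{sections}, \eqref{dimension} and $44e^2<330$, we find that the codimension is at most $(330\,n^4h_{\nu,E}\,c_\nu^p+o(1))m^N$, where
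\[
c_\nu=2.11\,\nu\,(1+1.1(\nu-1))\,\frac{(3\nu)^{\nu-1}}{(\nu-1)!}.
\]
Since $\nu p\leq n$, it remains to check that $c_\nu\leq(1.6)^\nu\,21^{\nu-1}$. For $\nu=2$ we have
\begin{equation}\label{c2}
c_2=53.172<53.76=(1.6)^2\cdot 21.
\end{equation}
For $\nu\geq 3$ we use $\nu^{\nu-1}/(\nu-1)!\leq e^{\nu-1}$ and $3e<8.4$ to get
\[
c_\nu\leq 2.33\,\nu^2\,(8.4)^{\nu-1}=2.33\,\nu^2\,4^{1-\nu}\,(1.6\cdot 21)^{\nu-1},
\]
and $2.33\,\nu^2\,4^{1-\nu}\leq 2.33\cdot\frac9{16}<1.6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
As $n\geq 5$, the group $S_n$ acts generically freely on $M_{0,n}$, and hence on $Y$. So
\[
\dim V_m=h^0(\overline H,m\kappa)\sim\frac{h}{n!\,N!}\Bigl(\int_{\Mb_{0,n}}\kappa^N\Bigr)m^N\qquad\text{as }m\to\infty.
\]
We have $(2N)!/(n!\,N!)\geq 4^N/(2n^4)$ and $4/C_0>1.6019$. By Fact \ref{tautological}$(iii)$, the coefficient of $m^N$ is at least $(1.601)^nh$ once $n$ exceeds an absolute constant.

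There are at most $4n$ symmetry types. By Proposition \ref{conditions} and Definition \ref{asymmetric}, together they impose at most
\[
\bigl(1320\,n^5\,(1.6008)^n\,h+o(1)\bigr)m^N
\]
conditions. Choose $n_0$ so that, in addition, $1320\,n^5(1.6008)^n<(1.601)^n$ for all $n\geq n_0$. Then for large $m$ there is a non-zero $s\in V_m$ all of whose low coefficients vanish. It satisfies \eqref{vanishing} by Lemma \ref{arcs}.
\end{proof}

\section{Counting symmetric covers}\label{countsection}

In this section we show that the two decorations from the introduction are asymmetric.

For $k\geq 3$ and $n=2g+2k-2$, let $U_{g,k}$ be the space of connected simply branched covers $f:C\to\PP^1$ of genus $g$ and degree $k$, up to isomorphism of $C$. It is finite \'etale over $\Conf_n$, and it is connected by the theorem of Clebsch (see \cite{fulton}). So it is a decoration, with $H=H_{g,k}$. Its degree $h$ is the number of conjugacy classes of $n$-tuples of transpositions in $S_k$ that have product $1$ and generate a transitive group. Such a group is the whole of $S_k$, so these covers have no non-trivial deck transformations.

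\begin{theorem}\label{hurwitzasymmetric}
The decoration $U_{g,k}$ is asymmetric for all but finitely many pairs $(g,k)$ with $k\geq 7$.
\end{theorem}

The proof uses two estimates. Throughout, $k\geq 7$ and $q=\binom k2$.

\begin{lemma}\label{lower}
We have $h\geq q^{n-2k}$ and $h\geq 3^{-n}k^{n-3}$.
\end{lemma}

\begin{proof}
By Hurwitz's formula in genus $0$ (see \cite{gouldenjackson}), there are $(2k-2)!\,k^{k-3}$ transitive tuples of $2k-2$ transpositions with product $1$. This is at least $k!^2\,k^{k-5}$. To any of them we may append any tuple of $2g$ transpositions with product $1$.

If $N(\pi)$ is the number of ways of writing $\pi$ as a product of $g$ transpositions, the number of tuples that we may append is $\sum_\pi N(\pi)^2$. This is at least $q^g$, and by Cauchy--Schwarz it is also at least $q^{2g}/k!$. Dividing by $k!$ to account for conjugation, we get
\[
h\geq k!\,k^{k-5}\max\bigl(q^g,\ q^{2g}/k!\bigr).
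\]
The second term gives $h\geq q^{2g}\geq q^{n-2k}$. The first term, together with $k!\geq(k/3)^k$ and $q\geq k^2/3$, gives $h\geq 3^{-k-g}k^{2k+2g-5}\geq 3^{-n}k^{n-3}$.
\end{proof}

\begin{lemma}\label{upper}
For every symmetry type we have $h_{\nu,E}\leq 2^kq^p$. If $\nu=2$, then also $h_{\nu,E}\leq 10^kk^{-k/2}q^p$.
\end{lemma}

\begin{proof}
Let $f:C\to\PP^1$ be branched over $D(z,0)$ and fixed by $\mu_\nu$. There is an automorphism $\iota$ of $C$ with $f\circ\iota=\zeta f$, where $\zeta=e^{2\pi i/\nu}$. Since $\iota^\nu$ is a deck transformation, $\iota$ has order $\nu$. So $f$ is the normalised pullback under $x\mapsto x^\nu$ of the degree $k$ cover $f':C/\langle\iota\rangle\to\PP^1$. Over $\C^*$, the cover $f'$ is simply branched with branch points $z_1,\dots,z_p$. It is determined by the conjugacy class of a tuple $(\alpha,\tau_1,\dots,\tau_p)$, where $\alpha$ is the monodromy around $0$ and the $\tau_i$ are transpositions. As $S_k$ has at most $2^k$ conjugacy classes, this proves the first bound.

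Suppose that $\nu=2$. The monodromy of $f$ around $0$ is $\alpha^2$, which is even and so is not a transposition. Hence $\alpha^2=1$. If $\alpha$ has $j$ cycles of length $2$, its centraliser has order
\[
2^jj!\,(k-2j)!\geq 2^{-k}(k-j)!\geq 2^{-k}\Bigl(\frac k{2e}\Bigr)^{k/2}\geq 5^{-k}k^{k/2}.
\]
The monodromy group of $f'$ contains that of $f$, so it is $S_k$. The centraliser of $\alpha$ therefore acts freely on the tuples $(\tau_1,\dots,\tau_p)$ that occur, which gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hurwitzasymmetric}]
We first show that $h\geq 21^nh_{\nu,E}$ for all $g$ and all types, provided that $k$ is large. Lemmas \ref{lower} and \ref{upper} give the following bounds.

\textit{Case 1: $\nu\geq 3$.} Here $h_{\nu,E}\leq 2^nk^{2n/3}$, so $h\geq 6^{-n}k^{n/3-3}h_{\nu,E}$.

\textit{Case 2: $\nu=2$ and $k\geq n/8$.} Here $h_{\nu,E}\leq 10^nk^{n-n/16}$, so $h\geq 30^{-n}k^{n/16-3}h_{\nu,E}$.

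\textit{Case 3: $\nu=2$ and $k<n/8$.} Here $h\geq q^{3n/4}$ and $h_{\nu,E}\leq 2^nq^{n/2}$, so $h\geq 2^{-n}q^{n/4}h_{\nu,E}$.

Since $n\geq 2k-2$, in each case the factor exceeds $21^n$ once $k$ is larger than an absolute constant.

This leaves finitely many values of $k\geq 7$. For each of them $q\geq 21$, and so
\[
21^{\,n-p}h_{\nu,E}\leq 2^kq^n\leq 2^kq^{2k}h.
\]
The right-hand side is at most $(1.0005)^nh$ for all but finitely many $g$.
\end{proof}

Now let $n=2g+2$ and let $\ell$ be an odd prime. For $D\in\Conf_n$, let $C_D$ be the double cover of $\PP^1$ branched over $D$. Subgroups of order $\ell$ in its Jacobian correspond to lines in $H^1(C_D,\F_\ell)$, and the hyperelliptic involution fixes every line. So the pairs consisting of $D$ and such a line form a $\PGL_2$-equivariant finite \'etale cover $U_g(\ell)\to\Conf_n$. It is connected, because the monodromy group of the family of hyperelliptic curves surjects onto $\mathrm{Sp}_{2g}(\F_\ell)$ by A'Campo's theorem \cite{acampo}. Thus it is a decoration, with $H=\mathrm{Hyp}_g(\ell)$.

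\begin{proposition}\label{hypasymmetric}
If $g$ is larger than an absolute constant, then $U_g(\ell)$ is asymmetric for every prime $\ell\geq 23$.
\end{proposition}

\begin{proof}
We have $h\geq\ell^{2g-1}=\ell^{n-3}$. Let $C=C_D$ with $D=D(z,0)$, and let $G$ be the group of order $2\nu$ consisting of the lifts of $\mu_\nu$ to $C$. A line fixed by $\mu_\nu$ lies in the eigenspace of a character $\chi:G\to\F_\ell^\times$, and there are at most $2n$ such characters.

The preimage $C^\circ\subset C$ of $\C^*\setminus D$ is an unramified $G$-cover of $X=\C^*\setminus\{z_1,\dots,z_p\}$, and $H^1(C,\F_\ell)$ injects into $H^1(C^\circ,\F_\ell)$. There is an exact sequence
\[
H^1(X,\chi^{-1})\longrightarrow\bigl(H^1(C^\circ,\F_\ell)\otimes\chi^{-1}\bigr)^G\longrightarrow H^2(G,\chi^{-1}).
\]
The first term has dimension at most $p+1$, because $\pi_1(X)$ is free of rank $p+1$. The last term has dimension at most $1$, because the Sylow $\ell$-subgroup of $G$ is cyclic. Hence $h_{\nu,E}\leq 2n\ell^{p+2}$. As $n-p\geq n/2$, for $n\geq 10$ we obtain
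\[
21^{\,n-p}\,\frac{h_{\nu,E}}h\leq 2n\cdot 21^{\,n-p}\,\ell^{\,5-(n-p)}\leq 2n\cdot 23^5\Bigl(\frac{21}{23}\Bigr)^{n/2},
\]
which is less than $1$ for large $n$.
\end{proof}

\section{Deducing hyperbolicity from the invariant}\label{metricsection}

In this section we combine the invariant of \S\ref{invariantsection} with the Weil--Petersson metric. We will prove the following theorem.

\begin{theorem}\label{criterion}
Let $U$ be a decoration, let $s\in V_m$ be a non-zero invariant satisfying \eqref{vanishing}, and let $Z\subsetneq H$ be its zero locus.
\begin{enumerate}[(i)]
\item $H$ is Kobayashi hyperbolic modulo $Z$.
\item Let $\overline W$ be a smooth projective variety of positive dimension, let $\Delta$ be a simple normal crossings divisor on it and put $W=\overline W\setminus\Delta$. Let $f:\overline W\to\overline H$ be a morphism that is generically finite onto its image, with $f(W)\subseteq H$ and $f(W)\not\subseteq Z$. Then
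\[
K_{\overline W}+\Delta-\frac1{11n}f^*\kappa
\]
is pseudo-effective.
\end{enumerate}
\end{theorem}

Before turning to the proof, we explain how the results of the introduction follow.

\begin{corollary}\label{final}
There is a proper closed subset $Z\subsetneq H$ satisfying $(i)$--$(iii)$ of Theorem \ref{main} in the following cases:
\begin{enumerate}[(a)]
\item $H=H_{g,k}$, for all but finitely many pairs $(g,k)$ with $k\geq 7$;
\item $H=\mathrm{Hyp}_g(\ell)$, for all primes $\ell\geq 23$ and all $g$ larger than an absolute constant.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{hurwitzasymmetric} and Proposition \ref{hypasymmetric}, we may assume that the decoration is asymmetric and that $n\geq n_0$. Theorem \ref{existence} provides an invariant to which Theorem \ref{criterion} applies. This gives $(ii)$, as the Kobayashi pseudodistance of $\C$ vanishes. For $(i)$, take $W$ to be a resolution of the subvariety. Then $f^*\kappa$ is big, and hence so is $K_{\overline W}+\Delta$. For $(iii)$, take $(\overline W,\Delta)=(B,S)$ and compare degrees.
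\end{proof}

We now recall what we need about the Weil--Petersson metric. Tangent vectors to $M_{0,n}$ are harmonic Beltrami differentials on the punctured sphere, which carries a complete hyperbolic metric of area $2\pi(n-2)$. The Weil--Petersson metric is $g_{a\bar b}=\int\mu_a\overline{\mu_b}\,dA$, and its K\"ahler form is $\omega_{WP}=\frac i2\sum g_{a\bar b}\,dt_a\wedge d\bar t_b$. We put $\omega=\omega_{WP}/\pi^2$.

\begin{fact}\label{wp}
\begin{enumerate}[(i)]
\item \textup{(See \cite{wolpertcusps} \S4 and \cite{freixas} \S4.)} The hyperbolic metrics of the fibres induce an $S_n$-invariant hermitian metric $\|\cdot\|$ on $\kappa$. It is continuous on $\Mb_{0,n}$, and its Chern form on $M_{0,n}$ is $\omega$.
\item \textup{(Tromba and Wolpert, see \cite{wolpertchern} and \cite{wolpertbook}.)} At the centre of a normal coordinate system,
\[
\frac{\partial^2g_{a\bar b}}{\partial t_c\,\partial\bar t_d}=R_{a\bar bc\bar d}=\int\mathcal G(\mu_a\overline{\mu_b})\,\mu_c\overline{\mu_d}\,dA+\int\mathcal G(\mu_a\overline{\mu_d})\,\mu_c\overline{\mu_b}\,dA,
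\]
where $\mathcal G=-2(\Delta_{\mathrm{hyp}}-2)^{-1}$. The operator $\mathcal G$ is self-adjoint and positive, has a positive integral kernel, and fixes the constants.
\end{enumerate}
\end{fact}

The \textit{density} of a form of top degree will mean its coefficient in a system of local holomorphic coordinates.

\begin{lemma}\label{curvature}
Let $f$ be a holomorphic immersion of a $d$-dimensional manifold into $M_{0,n}$, and let $\lambda_0$ be the density of $f^*\omega^d$. Then $dd^c\log\lambda_0\geq\frac1{n-2}f^*\omega$.
\end{lemma}

\begin{proof}
Let $\mu_1,\dots,\mu_d$ be an orthonormal basis of the tangent space to the image. Holomorphic bisectional curvature decreases on submanifolds, so the Levi form of $\log\lambda_0$ takes a value of at least $\sum_jR_{1\bar1j\bar j}$ on $\mu_1$. By Fact \ref{wp}$(ii)$, every term of this sum is non-negative. Splitting $|\mu_1|^2$ into a constant and a function of mean zero gives
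\[
R_{1\bar11\bar1}=2\int\mathcal G(|\mu_1|^2)\,|\mu_1|^2\,dA\geq\frac2{2\pi(n-2)}.
\]
Since $\mu_1$ is an arbitrary unit vector, $\frac i2\partial\bar\partial\log\lambda_0\geq\omega_{WP}/(\pi(n-2))$. Dividing by $\pi$ gives the lemma.
\end{proof}

Fix $s$ as in Theorem \ref{criterion}. The function $\Theta=\|s\|^{2/T}$ is continuous on $\overline H$, and we scale $s$ so that $\Theta\leq 1$. Applying \eqref{vanishing} to constant arcs shows that $s$ vanishes at every point of $Y$ with a non-trivial stabiliser. So $Y\to H$ is an unramified $S_n$-cover over $H\setminus Z$. In particular $H\setminus Z$ is a manifold, locally isomorphic to $M_{0,n}$, to which $\omega$ descends.

The metric on $\kappa$ also descends to $\overline H$. We write $\phi$ for its local weights. These are continuous on $\overline H$ and satisfy $dd^c\phi=\omega$ on $H\setminus Z$. Put $\eta=\frac1{11n}$.

\begin{proposition}\label{psh}
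Let $W$ be a connected complex manifold of dimension $d\geq 1$, and let $f:W\to H$ be holomorphic and generically immersive, with image not contained in $Z$. Let $\lambda$ be the density of $f^*(\Theta\,\omega^d)$, which is defined away from $f^{-1}(Z)$. Then the local functions $\log\lambda-\eta\,\phi\circ f$ extend plurisubharmonically across $f^{-1}(Z)$.
\end{proposition}

\begin{proof}
On $H\setminus Z$ we have $dd^c\log\Theta=-\frac mT\omega=-\frac{10}{11n}\omega$. At the points of $W\setminus f^{-1}(Z)$ where $f$ is immersive, Lemma \ref{curvature} gives
\[
dd^c\log\lambda\geq\Bigl(\frac1{n-2}-\frac{10}{11n}\Bigr)f^*\omega\geq\eta\,f^*\omega.
\]
At the other points of $W\setminus f^{-1}(Z)$, the continuous function $\lambda$ vanishes. So our functions are plurisubharmonic away from $f^{-1}(Z)$.

Plurisubharmonic functions extend across analytic sets of codimension at least $2$, and across hypersurfaces near which they are locally bounded above. It is therefore enough to bound $\lambda$ near the centre of a polydisc with coordinates $(v_1,v')$ in which $f^{-1}(Z)=\{v_1=0\}$.

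The pullback of $Y\to H$ to $\{v_1\neq 0\}$ is an unramified $S_n$-cover. Let its monodromy $\sigma$ have order $\nu\geq 1$. Then $f(t^\nu,v')$ lifts to a map $\tilde f(t,v')$ into $Y$ for $t\neq 0$, with
\[
\tilde f(e^{2\pi i/\nu}t,v')=\sigma\tilde f(t,v').
\]
Since $Y$ is affine and finite over $H$, the lift is locally bounded, and so it extends holomorphically across $t=0$. If $\nu\geq 2$, then $t\mapsto\tilde f(t,v')$ is a twisted arc for every $v'$. So for any $\nu$ the section $\tilde f^*s$ is divisible by $t^{(\nu-1)T}$, and
\[
\Theta\circ f=O\bigl(|t|^{2(\nu-1)}\bigr).
\]
The form $\tilde f^*\omega^d$ is smooth in $(t,v')$, and $dv_1=\nu t^{\nu-1}dt$. Hence the density of $f^*\omega^d$ in the coordinates $(v_1,v')$ is $O(|t|^{-2(\nu-1)})$, and $\lambda$ is bounded.
\end{proof}

We will use the Ahlfors--Schwarz lemma in the following form (see \cite{demailly} Lemma 3.2). Let $\Psi=\lambda\,i\,dt\wedge d\bar t$ be a form on $\DD$ such that $\log\lambda$ is subharmonic and $dd^c\log\lambda\geq c\Psi$ as currents, where $c>0$. Then $\Psi$ is at most the Poincar\'e form times a constant that depends only on $c$.

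\begin{proof}[Proof of Theorem \ref{criterion}]
For $(i)$, let $f:\DD\to H$ be non-constant with image not contained in $Z$. The functions $\phi\circ f$ are continuous, and they are subharmonic away from a discrete set, so they are subharmonic. By Proposition \ref{psh}, $\log\lambda$ is subharmonic and
\[
dd^c\log\lambda\geq\eta\,f^*\omega\geq\eta\,f^*(\Theta\,\omega).
\]
By the Ahlfors--Schwarz lemma, $f^*(\Theta\,\omega)$ is bounded by a multiple of the Poincar\'e form that does not depend on $f$.

Now let $x\in H\setminus Z$ and $x'\neq x$. Choose a closed coordinate ball around $x$ in $H\setminus Z$ that does not contain $x'$. A chain of holomorphic discs from $x$ to $x'$ gives a path that leaves this ball. As $\Theta\,\omega$ is a hermitian metric on the ball, the Poincar\'e length of the chain is bounded below by a positive constant. This proves $(i)$.

For $(ii)$, let $d=\dim W$. By Proposition \ref{psh}, the functions $\log\lambda-\eta\,\phi\circ f$ are plurisubharmonic weights for $K_W-\eta f^*\kappa$ over $W$. It suffices to show that they extend to plurisubharmonic weights for $K_{\overline W}+\Delta-\eta f^*\kappa$ over $\overline W$.

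As before, we may ignore sets of codimension at least $2$. So we work in a polydisc with coordinates $(v_1,\dots,v_d)$ in which $\Delta=\{v_1=0\}$ and $f$ maps $\{v_1\neq 0\}$ into $H\setminus Z$. There the weight is
\[
\log(|v_1|^2\lambda)-\eta\,\phi\circ f.
\]
We apply Lemma \ref{curvature} and the Ahlfors--Schwarz lemma to the coordinate discs, and to the universal covers of the punctured coordinate discs. This shows that near the origin the first diagonal coefficient of $f^*\omega$ is $O(|v_1|^{-2}(\log|v_1|)^{-2})$ and the other diagonal coefficients are bounded. By Hadamard's inequality and $\Theta\leq 1$, the function $|v_1|^2\lambda$ is bounded. Since $\phi$ is continuous, the weight is bounded above, and so it extends across $\Delta$.
\end{proof}

We end with an example showing that the exceptional set is needed.

\begin{example}\label{gm}
Let $d=2g+1$ and consider the curves
\[
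C_a:\ y^2=4x^d+(ax+1)^2.
\]
The right-hand side is separable unless $a^d=d^d/(d-2)^{d-2}$, in which case it has one double root. The function $y-ax-1$ has divisor $d(P-\infty)$, where $P=(0,1)$. The class of $P-\infty$ has order exactly $d$, because a function whose only pole is at $\infty$ and has order less than $d$ is a polynomial in $x$.

Suppose that $\ell$ divides $d$. Then the group generated by $P-\infty$ contains a subgroup of order $\ell$, and the resulting point of $\mathrm{Hyp}_g(\ell)$ depends only on $a^d$. We obtain a morphism from the affine line with one point removed to $\mathrm{Hyp}_g(\ell)$. It is non-constant, since the curve acquires a node at the missing point. Hence $\mathrm{Hyp}_g(\ell)$ contains an entire curve whenever $\ell\mid 2g+1$.
\end{example}

\begin{remark}
The bounds $k\geq 7$ and $\ell\geq 23$ both come from \eqref{c2}, that is, from the covers that are symmetric under an involution of $\PP^1$. We do not claim that they are optimal.
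\end{remark}

\begin{thebibliography}{99}

\bibitem{acampo} N. A'Campo, \textit{Tresses, monodromie et le groupe symplectique}, Comment. Math. Helv. 54 (1979), 318--327.

\bibitem{arbarellocornalba} E. Arbarello and M. Cornalba, \textit{Combinatorial and algebro-geometric cohomology classes on the moduli spaces of curves}, J. Algebraic Geom. 5 (1996), 705--749.

\bibitem{ascherturchet} K. Ascher and A. Turchet, \textit{Hyperbolicity of varieties of log general type}, arXiv:2001.10475.

\bibitem{cadorel} B. Cadorel, \textit{Subvarieties of quotients of bounded symmetric domains}, arXiv:1809.10978.

\bibitem{cdg} B. Cadorel, S. Diverio and H. Guenancia, \textit{On subvarieties of singular quotients of bounded domains}, arXiv:1905.04212.

\bibitem{crt} B. Cadorel, E. Rousseau and B. Taji, \textit{Hyperbolicity of singular spaces}, arXiv:1710.08832.

\bibitem{cmz} S. Casalaina-Martin and S. Zhjeqi, \textit{Moduli spaces of varieties of general type are naturally of log general type}, arXiv:2608.01441.

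\bibitem{covering} \textit{The covering genus of the moduli space of curves}, arXiv:2612.11623.

\bibitem{demailly} J.-P. Demailly, \textit{Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials}, in Algebraic geometry (Santa Cruz, 1995), Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997, 285--360.

\bibitem{farkasmullane} G. Farkas and S. Mullane, \textit{On the Kodaira dimension of Hurwitz spaces}, arXiv:2101.12264.

\bibitem{freixas} G. Freixas i Montplet, \textit{An arithmetic Riemann--Roch theorem for pointed stable curves}, arXiv:0710.3374.

\bibitem{fulton} W. Fulton, \textit{Hurwitz schemes and irreducibility of moduli of algebraic curves}, Ann. of Math. 90 (1969), 542--575.

\bibitem{gouldenjackson} I. P. Goulden and D. M. Jackson, \textit{Transitive factorisations into transpositions and holomorphic mappings on the sphere}, Proc. Amer. Math. Soc. 125 (1997), 51--60.

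\bibitem{kapranov} M. M. Kapranov, \textit{Veronese curves and Grothendieck--Knudsen moduli space $\Mb_{0,n}$}, J. Algebraic Geom. 2 (1993), 239--262.

\bibitem{kmz} R. Kaufmann, Yu. Manin and D. Zagier, \textit{Higher Weil--Petersson volumes of moduli spaces of stable $n$-pointed curves}, Comm. Math. Phys. 181 (1996), 763--787; arXiv:alg-geom/9604001.

\bibitem{lang} S. Lang, \textit{Hyperbolic and Diophantine analysis}, Bull. Amer. Math. Soc. 14 (1986), 159--205.

\bibitem{lazarsfeld} R. Lazarsfeld, \textit{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{nadel} A. M. Nadel, \textit{The nonexistence of certain level structures on abelian varieties over complex function fields}, Ann. of Math. 129 (1989), 161--178.

\bibitem{naumann} P. Naumann, \textit{K\"ahler geometry on Hurwitz spaces}, arXiv:1612.02197.

\bibitem{szpirotucker} L. Szpiro and T. J. Tucker, \textit{A Shafarevich--Faltings theorem for rational functions}, arXiv:math/0603436.

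\bibitem{tai} Y.-S. Tai, \textit{On the Kodaira dimension of the moduli space of abelian varieties}, Invent. Math. 68 (1982), 425--439.

\bibitem{wolpertchern} S. A. Wolpert, \textit{Chern forms and the Riemann tensor for the moduli space of curves}, Invent. Math. 85 (1986), 119--145.

\bibitem{wolpertcusps} S. A. Wolpert, \textit{Cusps and the family hyperbolic metric}, Duke Math. J. 138 (2007), 423--443; arXiv:math/0508470.

\bibitem{wolpertbook} S. A. Wolpert, \textit{Families of Riemann surfaces and Weil--Petersson geometry}, CBMS Regional Conference Series in Mathematics 113, Amer. Math. Soc., 2010.

\end{thebibliography}

\end{document}
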